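\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\st}{{\rm s}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Directions and orders for Steiner symmetrization]{Which directions, and which orders, are sufficient for Steiner symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A countable set of directions can be ordered into a universal sequence for Steiner symmetrization if and only if its squared distances from each proper root system have infinite sum. All orders that work are determined, and in every order the symmetrals of a compact set converge in shape.
\end{abstract}

\maketitle

\section*{Introduction and background}

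Let $K$ be a nonempty compact subset of $\RR^n$, $n\ge2$, and let $u$ be a unit vector. On each line parallel to $u$ that meets $K$, replace the part of $K$ by a closed segment of the same linear measure, centered on $u^\perp$. The result is the \emph{Steiner symmetral} $\st_uK$. It is compact, has the volume of $K$, increases with $K$, and is convex when $K$ is. A sequence of directions $(u_m)$ \emph{rounds} $K$ if the sets
\[
\st_{u_m}\cdots\st_{u_1}K
\]
converge in the Hausdorff metric to the centered ball $K^*$ with the volume of $K$. As in \cite{CD}, the sequence is \emph{universal} if each of its tails rounds every convex body, that is, every compact convex set with interior points.

Many universal sequences are known. Random directions provide them \cite{Mani,BF,CD}, and so do suitable finite sets of directions, repeated infinitely often \cite{Klain}. A universal sequence rounds all compact sets as well \cite{BGG}. Bianchi, Klain, Lutwak, Yang and Zhang \cite{BKLYZ} proved that a sequence rounding a given convex body can be drawn from any dense set of directions, and they exhibited a dense sequence along which the symmetrals diverge. Coupier and Davydov \cite{CD} drew a universal sequence from any dense set, and Vol\v{c}i\v{c} \cite{Volcic} showed that a countable dense set can be ordered so as to round every compact set. It is also known that Steiner and Minkowski symmetrization have the same universal sequences \cite{CD}, but this moves the problem to another process without solving it.

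Two questions remain. Which countable sets can be arranged, using each direction once, into a universal sequence? And, as asked in \cite{BKLYZ}, which sequences work? Both answers are given here in terms of reflection groups.

Write $R_u$ for the reflection in $u^\perp$, and $\dist$ for angular distance on the unit sphere $\Sn$. By a \emph{root system} we mean a nonempty set of the form
\[
\Phi=\{v\in\Sn: R_v\in H\},
\]
where $H$ is a closed subgroup of $O(n)$. It is \emph{proper} if $\Phi\ne\Sn$. The unit roots of a finite reflection group form a proper root system. So do the unit vectors in $E\cup E^\perp$, when $E$ is a subspace with $0<\dim E<n$. Let $G_\Phi$ be the smallest closed group containing $R_v$ for all $v\in\Phi$. The set $\Phi$ is closed, origin-symmetric and $G_\Phi$-invariant, and $\Phi=\{v:R_v\in G_\Phi\}$.

\begin{theorem}\label{sets}
A countably infinite set $\Omega\subseteq\Sn$ can be enumerated, without repetition, as a universal sequence if and only if
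\begin{equation}\label{div}
\sum_{u\in\Omega}\dist(u,\Phi)^2=\infty\qquad\text{for every proper root system }\Phi.
\end{equation}
\end{theorem}

Dense sets satisfy \eqref{div}, but so do much smaller ones. In the plane, the directions with angles $1/\sqrt m$ can be ordered into a universal sequence, while those with angles $1/m$ cannot.

To decide whether a given order works, let a rigid copy of $\Phi$ chase the directions. Start at some time $j$ with a map $g_j\in O(n)$. For $m>j$, let $w_m$ be a point of $g_{m-1}\Phi$ nearest to $u_m$, and put $\theta_m=\dist(w_m,u_m)\le\pi/2$. Let $\rho_m$ be the rotation through $\theta_m$ that takes $w_m$ to $u_m$ and fixes all vectors orthogonal to both, and set
\begin{equation}\label{chase}
g_m=\rho_mg_{m-1}.
\end{equation}
We say that $(u_m)$ \emph{follows} $\Phi$ if these choices can be made so that $\sum\theta_m^2<\infty$. This property is unchanged when $\Phi$ is replaced by an orthogonal image, or $(u_m)$ by a tail. Every sequence follows $\Sn$.

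\begin{theorem}\label{orders}
A sequence of directions is universal if and only if it follows no proper root system.
\end{theorem}

What happens when the order does not work? Bianchi, Burchard, Gronchi and Vol\v{c}i\v{c} \cite{BBGV} proved that if the angles between successive directions are square summable, then the symmetrals of any compact set \emph{converge in shape}, that is, after suitable rotations. They asked whether this holds for every sequence. Ulivelli \cite{Uli} recently proved that it does for compact convex sets, with rotations that have square summable increments and do not depend on the set. His argument uses the inclusion of the Steiner symmetral in the Minkowski symmetral, which requires convexity. We remove the convexity assumption and identify the symmetry of the limits.

\begin{theorem}\label{shape}
Among the root systems that $(u_m)$ follows there is one, $\Phi$, that is minimal under inclusion, and it is unique up to an orthogonal map. Let $g_m$ be associated maps as in \eqref{chase}. For every nonempty compact set $K$ and every $i\ge1$, the sets
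\[
g_m^{-1}\,\st_{u_m}\cdots\st_{u_i}K
\]
converge, in the Hausdorff metric and in measure, to a $G_\Phi$-invariant compact set. Every $G_\Phi$-invariant convex body is approximated arbitrarily well by limits of this kind.
\end{theorem}

Replacing $\Phi$ by $g_j\Phi$, one may take all the $g_m$ to be rotations. Finally, the reference to tails in the definition of universality is usually superfluous.

\begin{theorem}\label{start}
Suppose that $n=2$, or that no two consecutive directions are orthogonal. If $(u_m)$ rounds every origin-symmetric convex body, then it is universal.
\end{theorem}

For planar directions with successive angles $\alpha_m$, the outcome is that \emph{the sequence rounds every convex body if and only if}
\begin{equation}\label{plane}
\sum_m\sin^2(k\alpha_m)=\infty\qquad\text{for all }k=1,2,\dots
\end{equation}
From this we deduce that sequences of low discrepancy round every compact set. This answers a question in \cite[Section 5]{BBGV}; the Kronecker and van der Corput sequences were treated in \cite{BBGV,AB}.

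Several of our tools have a history. Comparison with products of projections on spherical harmonics is used in \cite{Klartag,CD}. The rotations \eqref{chase} for $\Phi=\{\pm v\}$, and the use of parallel sets, come from \cite{BBGV}. Nearest-point projection onto an orbit and the choice of a minimal isotropy group both appear in \cite{Uli}.

Section 1 shows that following a proper root system prevents universality, and Section 2 shows that nothing else does. Section 3 treats unordered sets, Section 4 makes the criterion explicit, and Section 5 proves Theorem~\ref{start}.

\section{Orders that follow a proper root system do not work}\label{fail}

By a \emph{representation} we mean a finite-dimensional Euclidean space $V$ with a continuous, hence smooth, orthogonal action of $O(n)$. An example is the space $\HH_k$ of spherical harmonics of degree $k$, with $(gf)(x)=f(g^{-1}x)$. On any representation,
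\[
P_u=\tfrac12(I+R_u)\qquad\text{and}\qquad Q_u=I-P_u
\]
are complementary orthogonal projections. We abbreviate $P_{u_m}$ and $Q_{u_m}$ to $P_m$ and $Q_m$. The operator $P_u$ also acts on continuous functions on $\Sn$, and it preserves their order. For convex $K$, the inclusion $\st_uK\subseteq\frac12(K+R_uK)$ says that the support functions satisfy
\begin{equation}\label{mink}
h_{\st_uK}\le P_uh_K.
\end{equation}

Let $\Phi$ be a root system and let $g_m$ be given by \eqref{chase}. Take $f\in V$ fixed by $G_\Phi$, and put $f_m=g_mf$. Since $w_m\in g_{m-1}\Phi$ and $u_m\in g_m\Phi$, we have $R_{w_m}f_{m-1}=f_{m-1}$ and $R_{u_m}f_m=f_m$. Moreover $R_{u_m}=\rho_m^2R_{w_m}$, so that
\[
P_mf_{m-1}-f_m=\tfrac12(I-\rho_m)^2f_{m-1}.
\]
The action is smooth, so there is a constant $C>0$, depending only on $V$ and $f$, with
\begin{equation}\label{second}
|f_m-f_{m-1}|\le C\theta_m,\qquad |P_mf_{m-1}-f_m|\le C\theta_m^2.
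\end{equation}
Projections do not increase norms, and therefore
\begin{equation}\label{tail}
|P_m\cdots P_{i+1}f_i-f_m|\le C\sum_{l>i}\theta_l^2\qquad(m>i\ge j).
\end{equation}

Now suppose that $(u_m)$ follows $\Phi$. Let $L$ be a $G_\Phi$-invariant convex body, and let $\varepsilon>0$. There is a polynomial $f$ with $h_L\le f\le h_L+\varepsilon$ on $\Sn$, and by averaging we may take $f$ to be $G_\Phi$-invariant. Apply \eqref{tail} in the space of polynomials on $\Sn$ of degree at most $\deg f$, where all norms are equivalent. For large $i$ and all $m>i$ we get
\[
P_m\cdots P_{i+1}(g_ih_L)\le P_m\cdots P_{i+1}f_i\le f_m+\varepsilon\le g_mh_L+2\varepsilon.
\]
By \eqref{mink}, with $B$ the unit ball,
\begin{equation}\label{trap}
\st_{u_m}\cdots\st_{u_{i+1}}(g_iL)\subseteq g_m(L+2\varepsilon B).
\end{equation}

If $L$ is not a centered ball, then $L^*\not\subseteq L$, and we can choose $\varepsilon$ so that $L^*\not\subseteq L+3\varepsilon B$. The sets on the left of \eqref{trap} then cannot converge to $L^*$. When $\Phi$ is proper, the convex hull of $\Phi\cup\frac12B$ is such a body $L$, since it meets $\Sn$ exactly in $\Phi$. This proves the ``only if'' part of Theorem~\ref{orders}.

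We record one more consequence. If $\Phi$ is proper, then $\dist(\cdot,\Phi)$ is a nonconstant, even, $G_\Phi$-invariant function on $\Sn$. Its harmonic components are $G_\Phi$-invariant, so
\begin{equation}\label{inv}
G_\Phi\text{ fixes a nonzero }f\in\HH_k\text{ for some even }k\ge2.
\end{equation}
If $(u_m)$ follows $\Phi$, then \eqref{tail} shows that, for large $i$, the products $P_m\cdots P_{i+1}$ do not tend to zero on this $\HH_k$.

\section{Every other order works}\label{work}

We first study products of projections with summable errors, and then show that the moments of Steiner symmetrals behave in this way.

For a vector $z$ in a representation $V$, put $\Phi_z=\{v\in\Sn:R_vz=z\}$. This set is either empty or a root system.

\begin{lemma}\label{bound}
For each $z\in V$ there is $c>0$ such that, for all $u\in\Sn$, we have $|Q_uz|\ge c\dist(u,\Phi_z)$ if $\Phi_z\neq\emptyset$, and $|Q_uz|\ge c$ otherwise.
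\end{lemma}

\begin{proof}
The orbit $M=O(n)z$ is a compact smooth submanifold of $V$. Hence there is $\delta>0$ such that every point within $\delta$ of $M$ has a unique nearest point in $M$. There is also a constant $C$ such that each $y\in M$ can be written as $gz$ with $\|g-I\|\le C|y-z|$. Near $z$ this follows by taking a local section of the submersion $g\mapsto gz$, and away from $z$ it is trivial.

Suppose that $|Q_uz|<\delta$, and let $y=gz$ be the point of $M$ nearest to $P_uz$, with $g$ chosen as above. Then $|y-z|\le2|Q_uz|$. The map $R_u$ preserves $M$ and fixes $P_uz$, so by uniqueness it fixes $y$. Thus $g^{-1}u\in\Phi_z$ and $|g^{-1}u-u|\le2C|Q_uz|$. Since angular distances are bounded, the directions with $|Q_uz|\ge\delta$ only affect the value of $c$.
\end{proof}

Fix the sequence $(u_m)$. Call a sequence $(x_m)$ in $V$, defined from some index on, \emph{admissible} if the errors $r_m=x_m-P_mx_{m-1}$ satisfy $\sum|r_m|<\infty$. Such a sequence is bounded, because $|x_m|\le|x_{m-1}|+|r_m|$. Put $a_m=|Q_mx_{m-1}|$. Then $|x_m|^2=|x_{m-1}|^2-a_m^2+O(|r_m|)$, and summation gives
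\begin{equation}\label{energy}
\sum_ma_m^2<\infty.
\end{equation}

\begin{lemma}\label{capture}
If $z$ is a limit point of an admissible sequence, then $\Phi_z$ is nonempty and $(u_m)$ follows it.
\end{lemma}

\begin{proof}
By \eqref{energy}, $Q_mz\to0$ along a subsequence, so $\Phi_z\ne\emptyset$ by Lemma~\ref{bound}. Let $c$ be the constant of that lemma, let $C$ be the constant of \eqref{second} for $f=z$, and put $\eta=\min\{1/4,\,c^2/(16C)\}$. Choose $j$ so that
\begin{equation}\label{small}
|x_j-z|^2+\sum_{m>j}\bigl(a_m^2+|r_m|\bigr)\le\eta^2.
\end{equation}
Run the recursion \eqref{chase} for $\Phi_z$ with $g_j=I$, and put $z_m=g_mz$ and $e_m=x_m-z_m$. Lemma~\ref{bound}, applied to the direction $g_{m-1}^{-1}u_m$, and \eqref{second} give
\[
c\theta_m\le|Q_mz_{m-1}|\le|Q_me_{m-1}|+a_m,\qquad
|e_m-P_me_{m-1}|\le C\theta_m^2+|r_m|.
\]

Assume that $|e_{m-1}|\le\eta$. Then $c\theta_m\le2\eta$, so $C\theta_m^2\le\eta$ and $|e_m|\le3\eta$. Consequently
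\[
|e_m|^2-|P_me_{m-1}|^2\le4\eta\bigl(C\theta_m^2+|r_m|\bigr)\le\tfrac14c^2\theta_m^2+|r_m|.
\]
On the other hand,
\[
|P_me_{m-1}|^2=|e_{m-1}|^2-|Q_me_{m-1}|^2\le|e_{m-1}|^2-\tfrac12c^2\theta_m^2+a_m^2.
\]
Adding these, we obtain
\[
|e_m|^2+\tfrac14c^2\theta_m^2\le|e_{m-1}|^2+a_m^2+|r_m|.
\]
By \eqref{small} and induction, $|e_m|^2+\frac14c^2\sum_{j<l\le m}\theta_l^2\le\eta^2$ for all $m\ge j$. Hence $\sum\theta_m^2<\infty$.
\end{proof}

We use two standard facts about a compact Lie group \cite{BtD}. Every descending chain of closed subgroups is eventually constant, and every closed subgroup is the isotropy group of a vector in some representation. Since $G_\Phi$ determines $\Phi$, the first fact shows that there is a minimal root system followed by $(u_m)$. For the rest of this section $\Phi$ denotes such a system, $g_m$ are associated maps, and $G=G_\Phi$.

\begin{lemma}\label{linear}
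If $(x_m)$ is admissible in a representation $V$, then $g_m^{-1}x_m$ converges to a vector fixed by $G$.
\end{lemma}

\begin{proof}
Let $f\in V$ be fixed by $G$, and put $f_m=g_mf$. Since $P_mf_m=f_m$,
\begin{align*}
\langle x_m,f_m\rangle-\langle x_{m-1},f_{m-1}\rangle
={}&\langle r_m,f_m\rangle+\langle x_{m-1},f_m-P_mf_{m-1}\rangle\\
&+\langle Q_mx_{m-1},f_m-f_{m-1}\rangle.
\end{align*}
By \eqref{second} the right side is $O(|r_m|+\theta_m^2+a_m\theta_m)$, which is summable. So $\langle g_m^{-1}x_m,f\rangle$ converges. In other words, the orthogonal projection of $g_m^{-1}x_m$ onto the space of $G$-fixed vectors converges. It remains to show that every limit point $y$ of the bounded sequence $g_m^{-1}x_m$ is fixed by $G$.

Choose a vector $b$, in some representation $W$, whose isotropy group is $G$. Then $\Phi_b=\Phi$. By \eqref{second}, the sequence $(x_m,g_mb)$ is admissible in $V\oplus W$. Since $O(n)$ is compact, it has a limit point $(gy,gb)$ with $g\in O(n)$. By Lemma~\ref{capture}, $(u_m)$ follows $g(\Phi_y\cap\Phi)$, and hence it follows the root system $\Phi_y\cap\Phi$. Minimality gives $\Phi\subseteq\Phi_y$, as required.
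\end{proof}

This also settles the uniqueness of $\Phi$. Suppose that $(u_m)$ follows $\Phi'$ with maps $g_m'$, and choose a vector $b'$ with $\Phi_{b'}=\Phi'$. The sequence $g_m'b'$ is admissible, so $g_m^{-1}g_m'b'$ tends to a $G$-fixed vector, necessarily of the form $gb'$. Thus $\Phi\subseteq g\Phi'$, with equality if $\Phi'$ is minimal.

We return to Steiner symmetrization. Let $V$ be the space of polynomials on $\RR^n$ of degree at most $d$, with the inner product of $L^2(B)$. For a compact set $A$, define $\mu(A)\in V$ and $J(A)\ge0$ by
\[
\langle\mu(A),p\rangle=\int_Ap(x)\,dx\quad(p\in V),\qquad J(A)=\int_A|x|^2\,dx.
\]
Note that $\mu(gA)=g\mu(A)$ for $g\in O(n)$. The next estimate takes the place of \eqref{mink} for nonconvex sets.

\begin{lemma}\label{moment}
There is $C=C(n,d,r)$ such that, for all nonempty compact $A\subseteq rB$ and all $u\in\Sn$,
\[
|\mu(\st_uA)-P_u\mu(A)|\le C\bigl(J(A)-J(\st_uA)\bigr).
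\]
\end{lemma}

\begin{proof}
The vector on the left is fixed by $R_u$, so it suffices to test it against unit vectors $p\in V$ with $R_up=p$. For these, $\langle P_u\mu(A),p\rangle=\int_Ap$. Let $2C$ bound the norms of the Hessians on $rB$ of all unit vectors of $V$. For $y\in u^\perp$, the function $p(y+tu)$ is even in $t$, so its derivative is at most $2C|t|$ in absolute value while $y+tu\in rB$. On each such chord of $rB$, the two functions $C|x|^2\pm p(x)$ are therefore even in $t$ and nondecreasing in $|t|$. Among subsets of the chord with a given measure, the centered segment minimizes the integral of such a function. By Fubini's theorem,
\[
\int_{\st_uA}\bigl(C|x|^2\pm p\bigr)\le\int_A\bigl(C|x|^2\pm p\bigr),
\]
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shape}]
Put $K_m=\st_{u_m}\cdots\st_{u_i}K$. Fix $\delta>0$, and let $A_m=K_m+\delta B$. These sets lie in a fixed ball, and the standard inclusion $\st_uA+\delta B\subseteq\st_u(A+\delta B)$ (see \cite[Section 2]{BBGV}) gives
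\[
A_m\subseteq\st_{u_m}A_{m-1}.
\]
The two sides differ by a set of volume $\vol A_{m-1}-\vol A_m$, and $J(A_m)\le J(\st_{u_m}A_{m-1})$. By Lemma~\ref{moment}, there is a constant $C'$ with
\[
|\mu(A_m)-P_m\mu(A_{m-1})|\le C'\bigl(\vol A_{m-1}-\vol A_m+J(A_{m-1})-J(A_m)\bigr).
\]
The right side telescopes, so $\mu(A_m)$ is admissible. By Lemma~\ref{linear}, $\mu(g_m^{-1}K_m+\delta B)$ converges to a $G$-fixed vector. This holds for every $d$ and every $\delta$.

We now use \cite[Lemma 3.1]{BBGV}, which states the following. If nonempty compact sets $X_m$ converge to $L$ in the Hausdorff metric, then $X_m+\delta B\to L+\delta B$ in measure for each $\delta>0$. If, in addition, each $X_m$ is obtained from one compact set by finitely many Steiner symmetrizations and isometries, then $X_m\to L$ in measure.

Let $L$ and $L'$ be Hausdorff limit points of $g_m^{-1}K_m$. By the above, every polynomial has the same integral over $L+\delta B$ as over $L'+\delta B$, so these sets agree almost everywhere. Each is the closure of its interior, so they are equal. Letting $\delta\to0$ gives $L=L'$. The same argument applies to $L$ and $gL$ for $g\in G$. The nonempty compact subsets of a ball form a compact metric space, so $g_m^{-1}K_m$ converges to the $G$-invariant set $L$. It also converges in measure, and in particular $\vol L=\vol K$.

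Finally, let $L$ be any $G$-invariant convex body. By \eqref{trap}, for each $\varepsilon>0$ one of the limits just obtained is a convex subset of $L+2\varepsilon B$ with the volume of $L$. As $\varepsilon\to0$, these limits converge to $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orders}]
Suppose that $(u_m)$ follows no proper root system. Then $\Phi=\Sn$ and $G=O(n)$, and we may take $g_m=I$. Along any tail, the symmetrals $K_m$ of a compact set $K$ converge to an $O(n)$-invariant set $L$ with the volume of $K$. Let $u$ be a limit point of $(u_m)$. With each of its points $x$, the set $K_m$ contains the segment $[x,R_{u_m}x]$. Hence $L$ contains $[x,R_ux]$ for each $x\in L$. By invariance, $L$ is a centered ball, so $L=K^*$. The converse was proved in Section~\ref{fail}.
\end{proof}

When $G=O(n)$, Lemma~\ref{linear} also shows that admissible sequences in $\HH_k$, $k\ge1$, tend to zero. Together with the end of Section~\ref{fail}, this recovers a linear form of the equivalence in \cite{CD}:
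\begin{equation}\label{lin}
(u_m)\text{ is universal}\iff
\lim_{m\to\infty}P_m\cdots P_i=0\text{ on }\HH_k\text{ for all }i,k\ge1.
\end{equation}
It is enough to check the right side for even $k$.

\section{A set has an order that works exactly when a series diverges}

We prove Theorem~\ref{sets}. Suppose first that the series in \eqref{div} converges for a proper root system $\Phi$, and let $(u_m)$ be any sequence of distinct elements of $\Omega$. Take a unit vector $f\in\HH_k$ as in \eqref{inv}. For $v\in\Phi$ we have $Q_uf=\frac12(R_vf-R_uf)$, so $|Q_uf|\le C\dist(u,\Phi)$. Choose $i$ with $\sum_{m>i}|Q_mf|^2\le1/4$, and put $x_i=f$ and $x_m=P_mx_{m-1}$ for $m>i$. Then $\sum_{m>i}|Q_mx_{m-1}|^2\le1$, and the Cauchy--Schwarz inequality gives
\[
1-\langle x_m,f\rangle=\sum_{l=i+1}^m\langle Q_lx_{l-1},Q_lf\rangle\le\tfrac12.
\]
By \eqref{lin}, the sequence is not universal.

Now assume \eqref{div}, and fix $k\ge1$. A nonzero $f\in\HH_k$ is not fixed by all reflections, so $\Phi_f$ is empty or proper. In both cases Lemma~\ref{bound} yields
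\begin{equation}\label{divf}
\sum_{u\in\Omega}|Q_uf|^2=\infty.
\end{equation}

For a finite set $F\subset\Omega$, consider the products $P_{v_s}\cdots P_{v_1}$ on $\HH_k$, where $s\ge0$ and $v_1,\dots,v_s$ are distinct elements of $\Omega\setminus F$. Let $\mathcal S_F$ be the closure of the set of these products, and let $\mathcal S=\bigcap_F\mathcal S_F$. These are compact sets of contractions, and they contain $I$. We claim that $0\in\mathcal S$.

A member of $\mathcal S$ can be approximated by products that avoid any prescribed finite set of directions. Approximating factors one at a time, always with unused directions, we see that $\mathcal S$ is closed under multiplication. In the same way,
\begin{equation}\label{mix}
TP_{v_s}T\cdots TP_{v_1}T\in\mathcal S_F
\end{equation}
whenever $T\in\mathcal S$ and $v_1,\dots,v_s\in\Omega\setminus F$ are distinct.

Take a member of $\mathcal S$ of least rank. The closure of the set of its positive powers is a compact semigroup, so it contains an idempotent $\Pi$, which again has least rank. An idempotent contraction is an orthogonal projection. Suppose that the range $W$ of $\Pi$ contains a unit vector $f$. On $W$, the operator $\Pi P_v\Pi$ is self-adjoint with eigenvalues in $[0,1]$, and its least eigenvalue is at most $\langle P_vf,f\rangle=1-|Q_vf|^2$. For $T=\Pi$, the determinant on $W$ of the product \eqref{mix} therefore lies between $0$ and
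\[
\prod_{l=1}^s\bigl(1-|Q_{v_l}f|^2\bigr).
\]
By \eqref{divf}, this bound can be made arbitrarily small. Hence, for every $F$, the compact set
\[
\{T\in\mathcal S_F:\ T=\Pi T\Pi,\ \det(T|_W)=0\}
\]
is nonempty. These sets decrease as $F$ increases, so they have a common element. That element belongs to $\mathcal S$ and has smaller rank than $\Pi$, which is impossible. Thus $\Pi=0$, and the claim is proved.

To build the order, fix any listing of $\Omega$, and let $k_1,k_2,\dots$ be a sequence of positive integers in which each occurs infinitely often. At stage $l$, write down the first unused element of $\Omega$. Then append a finite block of distinct unused elements whose product of projections has norm at most $1/2$ on $\HH_{k_l}$; the claim provides one. Each element of $\Omega$ is written exactly once. For each $k$, every tail contains infinitely many blocks of norm at most $1/2$ on $\HH_k$. By \eqref{lin}, the sequence is universal. \qed

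\section{The criterion is explicit}\label{explicit}

In the plane, a proper root system consists of $2k$ equally spaced unit vectors, for some $k\ge1$. Write $u_m=(\cos\beta_m,\sin\beta_m)$ and $\alpha_m=\beta_m-\beta_{m-1}$. After the first step of \eqref{chase}, the copy $g_{m-1}\Phi$ contains $u_{m-1}$ and is determined by it. So $\theta_m$ is the distance from $\alpha_m$ to the nearest multiple of $\pi/k$, and the sequence follows $\Phi$ exactly when $\sum\sin^2(k\alpha_m)<\infty$. By Theorem~\ref{orders}, \eqref{plane} is equivalent to universality. Since $\sin^2(2k\alpha)\le4\sin^2(k\alpha)$, it suffices to check \eqref{plane} for even $k$. The divergent example in \cite{BKLYZ} violates it for $k=1$.

The \emph{discrepancy} of a planar sequence is
\[
D(N)=\sup_\Gamma\left|\frac{\#\{m\le N:u_m\in\Gamma\}}{N}-\frac{\operatorname{length}\Gamma}{2\pi}\right|,
\]
where $\Gamma$ ranges over arcs of the circle. It is asked in \cite{BBGV} whether every sequence with $D(N)$ of order $(\log N)/N$ rounds all compact sets. Much less is needed: \emph{if $D(N)=O(N^{-1/2})$, then the sequence is universal and rounds every compact set.}

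Indeed, suppose that \eqref{plane} fails for some $k$, and put $\zeta_m=e^{2ik\beta_m}$. Then
\[
\varepsilon_N=\sum_{m>N}|\zeta_m-\zeta_{m-1}|^2=4\sum_{m>N}\sin^2(k\alpha_m)\longrightarrow0.
\]
Koksma's inequality \cite[Chapter 2]{KN} bounds $|\sum_{m\le N}\zeta_m|$ by a constant times $ND(N)$, and hence by $C\sqrt N$. Fix $\lambda>6C$, and put $\ell=\lceil\lambda\sqrt N\,\rceil$. For large $N$, the interval $(N,2N]$ contains at least $N/(2\ell)$ disjoint blocks of $\ell$ consecutive integers. One of them contributes at most $2\ell\varepsilon_N/N$ to $\varepsilon_N$. By the Cauchy--Schwarz inequality, $\zeta_m$ varies on this block by at most $\ell\sqrt{2\varepsilon_N/N}$, which tends to zero. So for large $N$ the sum of $\zeta_m$ over the block has modulus at least $\ell/2>3C\sqrt N$. But it is a difference of two partial sums, and so has modulus at most $2C\sqrt{2N}$. This is a contradiction.

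For $n\ge3$, finitely many shapes suffice to test universality. Let $\Phi$ be proper. If $G_\Phi$ is reducible, it preserves an ellipsoid with two distinct semiaxes, of multiplicities $d$ and $n-d$ for some $1\le d\le n/2$. Otherwise $G_\Phi$ is finite, because an infinite, closed, irreducible group generated by reflections is all of $O(n)$ \cite{EP}. For $n\ge3$ there are only finitely many irreducible finite reflection groups, up to conjugacy \cite{Hum}. Make a list containing one such centered ellipsoid for each $d$, and an invariant polytope for each of these groups. By Theorem~\ref{orders} and \eqref{trap}, \emph{a sequence is universal as soon as each of its tails rounds every orthogonal image of every body on the list.} In $\RR^3$ one may take a spheroid, a cube and a regular icosahedron. For $n\ge9$ one needs only the ellipsoids, a regular simplex and a cube.

The particular form of the rotations in \eqref{chase} is essential. It would not do to ask only that $u_m\in g_m\Phi$ for some maps $g_m$ with square summable increments. To see this, take a universal sequence in $\RR^3$ and repeat its $i$th term $2^i$ times. The new sequence is still universal. Yet during each run a great circle can be turned about the current direction, in equal steps, until it passes through the next direction, and these steps are square summable.

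\section{The first terms seldom matter}

Theorem~\ref{start} has no analogue for Minkowski symmetrization, which acts on support functions by $P_u$. In the plane, $P_m\cdots P_1$ has norm $\prod_{l=2}^m|\cos k\alpha_l|$ on $\HH_k$. If $\alpha_l=\pi/2^{l-1}$, this is eventually zero for every $k\ge1$. So the Minkowski symmetrals of every convex body tend to a disc, although \eqref{plane} fails. We exclude such coincidences for Steiner symmetrization by a generic linear change of variables.

\begin{proof}[Proof of Theorem~\ref{start}]
The planar case reduces to the other one. Put $u_1'=u_1$. For $m>1$, put $u_m'=u_{m-1}'$ if $u_m\perp u_{m-1}'$, and $u_m'=u_m$ otherwise. No two consecutive $u_m'$ are orthogonal. A planar origin-symmetric convex body that is symmetric in a line through the origin is also symmetric in the perpendicular line. Hence the two sequences produce the same symmetrals of such bodies. Their successive angles differ by multiples of $\pi/2$, which does not affect \eqref{plane} for even $k$. So we may assume that $u_m\cdot u_{m+1}\ne0$ for all $m$.

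We first show that, for any sequence that rounds all origin-symmetric convex bodies,
\begin{equation}\label{first}
P_m\cdots P_1\to0\quad\text{on }\HH_k\text{ for all even }k\ge2.
\end{equation}
Let $f\in\HH_k$, and let $f'$ be a limit point of $P_m\cdots P_1f$. For small $|t|$, the function $1+tf$ is the support function of an origin-symmetric convex body $K$. Since $f$ has mean zero, $\vol K=\vol B+O(t^2)$, and so $K^*$ has radius $1+O(t^2)$. By \eqref{mink}, this radius is at most $1+tf'$ at every point of $\Sn$. As $t$ may have either sign, $f'=0$.

Next let $A_0\in SL(n)$. Define recursively
\[
\tilde u_m=\frac{A_{m-1}^{-1}u_m}{|A_{m-1}^{-1}u_m|},\qquad A_m=\sigma_mA_{m-1},
\]
where $\sigma_m$ is the shear that translates each line parallel to $u_m$ along itself and carries $A_{m-1}(\tilde u_m^\perp)$ onto $u_m^\perp$. Comparing chords parallel to $u_m$, we find that
\[
\st_{u_m}(A_{m-1}M)=A_m\,\st_{\tilde u_m}M
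\]
for every convex body $M$. In particular, the ellipsoids $A_mB$ are the successive symmetrals of $A_0B$. They converge to $B$, so the singular values of $A_m$ tend to $1$. It follows, for each $i\ge0$, that $(\tilde u_m)_{m>i}$ rounds $M$ if and only if $(u_m)_{m>i}$ rounds $A_iM$. Thus $(\tilde u_m)$ rounds all origin-symmetric convex bodies, and it suffices to find $A_0$ for which $(\tilde u_m)$ is universal.

Let $q_m(x)=|A_m^{-1}x|^2$, and write $q_m(x,y)$ for the associated bilinear form. Since $\{q_m\le1\}$ is the symmetral of $\{q_{m-1}\le1\}$, completing the square along lines parallel to $u_m$ gives
\begin{equation}\label{forms}
q_m(x)=q_{m-1}(x)-\frac{q_{m-1}(x,u_m)^2}{q_{m-1}(u_m)}+q_{m-1}(u_m)\,(x\cdot u_m)^2.
\end{equation}
Because $\sigma_mu_m=u_m$, the vector $\tilde u_m$ is parallel to $A_m^{-1}u_m$. Hence
\begin{equation}\label{cos}
(\tilde u_m\cdot\tilde u_{m+1})^2=\frac{q_m(u_m,u_{m+1})^2}{q_m(u_m)\,q_m(u_{m+1})}.
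\end{equation}
The right side is unchanged when $q_0$ is multiplied by a positive constant, so we may ignore the normalization $\det A_0=1$. Take
\[
q_0(x)=\tau|x|^2+(1-\tau)(x\cdot u_1)^2,\qquad0<\tau\le1.
\]
Then \eqref{cos} is a rational function of $\tau$, whose value at $\tau=1$ is $(u_m\cdot u_{m+1})^2$. At $\tau=0$, the recursion \eqref{forms} gives $q_m(x)=\lambda_m(x\cdot u_m)^2$, with $\lambda_1=1$ and $\lambda_{m+1}=\lambda_m(u_m\cdot u_{m+1})^2>0$. No denominator vanishes, so \eqref{cos} tends to $1$ as $\tau\to0$. The rational function is therefore nonconstant unless $u_{m+1}=\pm u_m$. Avoiding countably many values of $\tau$, we can arrange that, for every $m$, either $\tilde u_{m+1}=\pm\tilde u_m$ or the angle between these vectors is an irrational multiple of $\pi$.

Write $\tilde P_m=P_{\tilde u_m}$, acting on $\HH_k$. We claim that $\tilde P_{m+1}$ maps the range of $\tilde P_m$ onto the range of $\tilde P_{m+1}$. This is clear if $\tilde u_{m+1}=\pm\tilde u_m$. Otherwise, suppose that $\tilde P_mf=f$ and $\tilde P_{m+1}f=0$. The rotation $\rho=R_{\tilde u_{m+1}}R_{\tilde u_m}$ then satisfies $\rho f=-f$ and $\rho^2f=f$. Its angle is an irrational multiple of $\pi$, so $\rho$ is a limit of powers of $\rho^2$, and hence $f=0$. The map is thus injective. The two ranges have equal dimension, so the claim follows.

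Consequently $\tilde P_i\cdots\tilde P_1$ has the same range as $\tilde P_i$, for every $i$. Applying \eqref{first} to $(\tilde u_m)$, we conclude that $\tilde P_m\cdots\tilde P_i\to0$ on $\HH_k$ for every $i$ and every even $k\ge2$. By \eqref{lin}, $(\tilde u_m)$ is universal.
\end{proof}

\section{Related open questions}

Theorem~\ref{start} leaves one case undecided. Let $n\ge3$, and allow consecutive directions to be orthogonal. Can a sequence round every convex body although one of its tails does not? The first $n$ steps can make every body symmetric in all coordinate hyperplanes, and then the surjectivity used above is lost.

In the plane, does the growth of the partial sums in \eqref{plane} control the speed of convergence? Finally, Schwarz symmetrization replaces reflections by groups of rotations about subspaces. What should replace root systems in Theorems~\ref{sets} and~\ref{orders} for that process?

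\begin{thebibliography}{99}

\bibitem{AB} R. Asad and A. Burchard, \emph{Steiner symmetrization along a certain equidistributed sequence of directions}, arXiv:2005.13597.

\bibitem{BBGV} G. Bianchi, A. Burchard, P. Gronchi and A. Vol\v{c}i\v{c}, \emph{Convergence in shape of Steiner symmetrizations}, Indiana Univ. Math. J. 61 (2012), 1695--1710.

\bibitem{BGG} G. Bianchi, R. J. Gardner and P. Gronchi, \emph{Convergence of symmetrization processes}, Indiana Univ. Math. J. 71 (2022), 785--817.

\bibitem{BKLYZ} G. Bianchi, D. A. Klain, E. Lutwak, D. Yang and G. Zhang, \emph{A countable set of directions is sufficient for Steiner symmetrization}, Adv. in Appl. Math. 47 (2011), 869--873.

\bibitem{BtD} T. Br\"ocker and T. tom Dieck, \emph{Representations of Compact Lie Groups}, Springer, 1985.

\bibitem{BF} A. Burchard and M. Fortier, \emph{Random polarizations}, Adv. Math. 234 (2013), 550--573.

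\bibitem{CD} D. Coupier and Yu. Davydov, \emph{Random symmetrizations of convex bodies}, Adv. in Appl. Probab. 46 (2014), 603--621.

\bibitem{EP} M. L. Eaton and M. Perlman, \emph{Generating $O(n)$ with reflections}, Pacific J. Math. 73 (1977), 73--80.

\bibitem{Hum} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{Klain} D. A. Klain, \emph{Steiner symmetrization using a finite set of directions}, Adv. in Appl. Math. 48 (2012), 340--353.

\bibitem{Klartag} B. Klartag, \emph{Rate of convergence of geometric symmetrizations}, Geom. Funct. Anal. 14 (2004), 1322--1338.

\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, 1974.

\bibitem{Mani} P. Mani-Levitska, \emph{Random Steiner symmetrizations}, Studia Sci. Math. Hungar. 21 (1986), 373--378.

\bibitem{Uli} J. Ulivelli, \emph{Iterated Steiner symmetrization of convex bodies always converges in shape}, arXiv:2611.21167.

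\bibitem{Volcic} A. Vol\v{c}i\v{c}, \emph{On iterations of Steiner symmetrizations}, Ann. Mat. Pura Appl. 195 (2016), 1685--1692.

\end{thebibliography}

\end{document}
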